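\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{constr}[thm]{Construction}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\lk}{lk}

\title{A direct proof of the surgery formula for Sato's maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lewis's surgery formula for Sato's maps on the level 2 congruence subgroup of the mapping class group. The square of a Dehn twist is a surgery with coefficient $1/2$, and the two expansions $\frac12=0-\frac1{-2}=1-\frac12$ realise it by a pair of $2$--handles in two ways. Each spin structure extends over one of the two pairs. This gives explicit spin $4$--manifolds bounded by the mapping torus, and their signatures are compared by completing a square. The proof does not use the Kirby--Melvin formula for the Rochlin invariant.
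\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
Let $\Sigma_g$ be a closed oriented surface of genus $g\geq1$, with a fixed disk $D\subset\Sigma_g$. Write $\Mod_{g,1}$ for the mapping class group of $\Sigma_g$ relative to $D$, and $\Mod_{g,1}[2]$ for the subgroup acting trivially on $H_1(\Sigma_g;\Z/2)$. By Humphries \cite[Prop.~2.1]{Hum}, every $f\in\Mod_{g,1}[2]$ is a product of squares of Dehn twists,
\begin{equation}\label{word}
f=t_{c_n}^{2e_n}\cdots t_{c_1}^{2e_1},\qquad e_i=\pm1,
\end{equation}
where the $c_i$ are simple closed curves in $\Sigma_g\setminus D$. We allow the $c_i$ to be separating.

Sato \cite{Sat} found the abelianization of $\Mod_{g,1}[2]$ by means of homomorphisms $\beta_{\sigma,x}$ to $\Z/8$, indexed by a spin structure $\sigma$ on $\Sigma_g$ and a class $x\in H^1(\Sigma_g;\Z/2)$. The value $\beta_{\sigma,x}(f)$ is half the difference of two Rochlin invariants of the mapping torus $M_f$. Sato evaluated it on generators using Turaev's theorem \cite{Tur}, which expresses such a difference as the Brown invariant of an embedded surface.

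Lewis \cite{Lew} then showed how to read $\beta_{\sigma,x}(f)$ from a link diagram. He associates to \eqref{word} a framed link $L_f\subset S^3$, and to $\sigma$ a characteristic sublink $\theta_{L_f}(\sigma)$; both are recalled in Construction \ref{link}. His proof identifies the spin manifold presented by this pair, and applies the Kirby--Melvin formula \cite[Appendix C]{KM91} for the Rochlin invariant of a general spin surgery diagram.

\subsection*{Outline and main results}
We reprove the main theorem of \cite{Lew} directly from the definition of the Rochlin invariant. For an oriented framed link $C$, let $C\cdot C$ be the sum of the entries of its linking matrix.

\begin{theorem*}[Lewis]
Let $g\geq1$, $\sigma\in\Spin(\Sigma_g)$ and $x\in H^1(\Sigma_g;\Z/2)$. Let $f\in\Mod_{g,1}[2]$, with any factorisation \eqref{word}, and abbreviate $\theta_{L_f}(\sigma)$ to $C_\sigma$. Then
\begin{equation}\label{main}
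\beta_{\sigma,x}(f)=\frac{C_{\sigma+x}\cdot C_{\sigma+x}-C_\sigma\cdot C_\sigma+8\big(\Arf(C_\sigma)-\Arf(C_{\sigma+x})\big)}{2}\pmod 8.
\end{equation}
\end{theorem*}

Let $q_\sigma$ be the quadratic form of $\sigma$, and set
\[
N(\sigma)=\sum_{i\,:\,q_\sigma(c_i)=0}e_i .
\]
We show that each side of \eqref{main} is $N(\sigma+x)-N(\sigma)$. Section \ref{overview} contains the definitions. Section \ref{filling} treats the left side: we attach $2n$ handles to $D^2\times\Sigma_g$ to get a spin $4$--manifold bounded by $M_f$, whose signature is a constant minus $2N(\sigma)$. Section \ref{diagrams} treats the right side by counting linking numbers.

The only Kirby move needed is the slam dunk. We do not use the Kirby--Melvin formula, Turaev's theorem, or the correspondence between spin structures and characteristic sublinks. We never compare two factorisations of $f$, and we do not even need to know that $L_f$ presents $M_f$. Rochlin's theorem enters only through the definition of $\beta_{\sigma,x}$. Section \ref{other} is a supplement, not used in the proof, on words that are not of the form \eqref{word}.

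\subsection*{Application to Sato's homomorphisms}
Section \ref{filling} alone recovers the following results of Sato \cite[Lemma 2.2, Prop.~5.2]{Sat}; see also \cite[Lemma 4.9, Corollary 1]{Lew}. The overall sign depends on a convention fixed in Section \ref{overview}.

\begin{corollary*}
For every $g\geq1$, the map $\beta_{\sigma,x}$ is a homomorphism to $\Z/8$, and
\[
\beta_{\sigma,x}(f)=-\sum_{i\,:\,x(c_i)=1}(-1)^{q_\sigma(c_i)}e_i\pmod 8 .
\]
\end{corollary*}

\subsection*{Relation to earlier work}
Continued fractions are a classical tool for computing Rochlin invariants; see \cite{KM94}. Ue \cite[Section 2]{Ue} uses even expansions to build spin fillings of surgeries on knots in $S^3$, including the filling of $1/2m$ surgery with framings $0$ and $-2m$, and he diagonalises their intersection forms much as we do. Our contribution is to choose the expansion at each curve $c_i$ according to $q_\sigma(c_i)$, so that the fillings for all $\sigma$ can be compared at once. The link calculation in Section \ref{diagrams} is essentially the one in \cite[Prop.~4.4, Lemma 4.9]{Lew}, and we prove it in full.

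\section{Overview of spin structures and Sato's maps}\label{overview}

In this section, we fix conventions and recall the definition of $\beta_{\sigma,x}$. Homology has $\Z/2$ coefficients unless others are shown.

\subsection*{Spin structures and framed knots}
Let $P(M)$ be the oriented frame bundle of an oriented $3$--manifold $M$. A \textit{spin structure} is a homomorphism $s:H_1(P(M))\to\Z/2$ that is nonzero on the essential loop in a fiber. The tangent vector and the framing of a framed knot $K\subset M$ lift it to a loop $\hat K$ in $P(M)$. Put $q_s(K)=s(\hat K)+1$. We use three standard facts.
\begin{enumerate}
\item[(S1)] A full twist of the framing changes $q_s(K)$ by $1$. An unknot in a ball, with framing $b$, has $q_s=b \bmod 2$.
\item[(S2)] A spin structure on a $4$--manifold, with restriction $s$ to the boundary, extends over a $2$--handle attached along $K$ if and only if $q_s(K)=0$.
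\item[(S3)] Let $\sigma\in\Spin(\Sigma_g)$, regarded as a spin structure on $\R\times\Sigma_g$. If a simple closed curve $c\subset\Sigma_g$ has the surface framing, then $q_\sigma(c)$ depends only on $[c]\in H_1(\Sigma_g)$. It defines a quadratic form that determines $\sigma$, with $q_\sigma(y+z)=q_\sigma(y)+q_\sigma(z)+y\cdot z$ and $q_{\sigma+x}=q_\sigma+x$ \cite{Joh}.
\end{enumerate}
Both (S1) and (S2) come from the fact that the tangent vector to the boundary of a disk turns once relative to a constant frame.

\subsection*{Sato's construction}
Let $M_f=[0,1]\times\Sigma_g/(1,y)\sim(0,f(y))$, and choose $p$ in the interior of $D$. Since $f$ fixes $D$, the mapping torus contains $S^1\times D$. Give the knot $\ell=S^1\times\{p\}$ the product framing. For $f\in\Mod_{g,1}[2]$ we have $H_1(M_f)=H_1(\Sigma_g)\oplus\langle\ell\rangle$, so there is exactly one spin structure $\theta(\sigma)$ on $M_f$ with
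\begin{equation}\label{theta}
\theta(\sigma)|_{\{0\}\times\Sigma_g}=\sigma,\qquad q_{\theta(\sigma)}(\ell)=0 .
\end{equation}
Sato states the second condition by requiring $\theta(\sigma)$ to vanish on the lift of $\ell$ whose framing has one full twist; this is equivalent by (S1).

The \textit{Rochlin invariant} $R(M,s)\in\Z/16$ is the signature of any compact spin $4$--manifold with spin boundary $(M,s)$. Sato's maps are
\[
\beta_{\sigma,x}(f)=\big(R(M_f,\theta(\sigma))-R(M_f,\theta(\sigma+x))\big)/2\pmod 8 .
\]

\subsection*{Dehn twists as surgeries}
Surgery on a curve $c$ in a fiber, with coefficient $1/r$ relative to the surface framing, has the effect of cutting along the fiber and regluing by $t_c^r$ \cite{Lic}. The sign here is the convention of \cite{Lew}. The opposite convention replaces each $e_i$ by $-e_i$ throughout, and gives the sign in \cite[Prop.~5.2]{Sat}.

Write $S^1=\R/\Z$, and let $k_i=\{\frac{i}{n+1}\}\times c_i\subset S^1\times\Sigma_g$. Then $M_f$ is obtained from $S^1\times\Sigma_g$ by surgery on each $k_i$ with coefficient $1/(2e_i)=e_i/2$. These surgeries take place away from $\{0\}\times\Sigma_g$ and $S^1\times D$.

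\section{Spin $4$--manifolds bounded by mapping tori}\label{filling}

In this section, we compute the left side of \eqref{main}. The factorisation \eqref{word} is fixed throughout.

\begin{constr}\label{handles}
Let $B=D^2\times\Sigma_g$, and let $m_i\subset\partial B$ be a small meridian of $k_i$. Given $\sigma\in\Spin(\Sigma_g)$, set
\[
(a_i,b_i)=\begin{cases}(0,\,-2e_i)&\text{if }q_\sigma(c_i)=0,\\ (e_i,\,2e_i)&\text{if }q_\sigma(c_i)=1.\end{cases}
\]
Form $V_\sigma$ from $B$ by attaching two $2$--handles for each $i$:
\begin{enumerate}
\item one along $k_i$, with framing $a_i$ relative to the surface framing;
\item one along the unknot $m_i$, with framing $b_i$.
\end{enumerate}
\end{constr}

In both cases,
\begin{equation}\label{fraction}
a_i-\frac1{b_i}=\frac{e_i}{2}.
\end{equation}

\begin{lemma}\label{bounds}
The manifold $V_\sigma$ has a spin structure with spin boundary $(M_f,\theta(\sigma))$.
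\end{lemma}

\begin{proof}
The slam dunk \cite[Section 5.3]{GS} replaces surgery with coefficients $a_i$ on $k_i$ and $b_i$ on its meridian by surgery with coefficient $a_i-1/b_i$ on $k_i$ alone. It is supported in a solid torus around $k_i$. By \eqref{fraction}, this identifies $\partial V_\sigma$ with $M_f$, by the identity near $\{0\}\times\Sigma_g$ and on $S^1\times D$.

Give $B$ the product spin structure determined by $\sigma$, and let $s$ be its restriction to $\partial B$. By (S1) and (S3), the framed attaching circles satisfy
\[
q_s(k_i)\equiv q_\sigma(c_i)+a_i\equiv0,\qquad q_s(m_i)\equiv b_i\equiv0\pmod 2 .
\]
So the spin structure extends over $V_\sigma$, by (S2). The induced structure on $M_f$ agrees with $s$ near $\{0\}\times\Sigma_g$ and on $S^1\times D$. It therefore restricts to $\sigma$ on the fiber. Also $q_s(\ell)=0$ by (S2), because $s$ extends over the $2$--handle $D^2\times D\subset B$. These are the conditions \eqref{theta}.
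\end{proof}

\begin{lemma}\label{signature}
The integer $\Sign(V_\sigma)+2N(\sigma)$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
Orient the $k_i$, and orient each $m_i$ to link $k_i$ positively. Let
\[
Z=\Big\{u\in\Q^n:\ \sum_i u_i[c_i]=0\in H_1(\Sigma_g;\Q)\Big\}.
\]
The group $H_2(B;\Q)$ is spanned by the fiber, which can be pushed into $\partial V_\sigma$ and so pairs trivially with every class. By the exact sequence of the pair $(V_\sigma,B)$, the quotient of $H_2(V_\sigma;\Q)$ by the fiber is $Z\oplus\Q^n$. Here $(u,v)$ is represented by capping off the cycle $\gamma=\sum(u_ik_i+v_im_i)$, which is null--homologous in $\partial B$, with the cores of the handles.

As usual, the square of this class is the linking number in $\partial B$ of $\gamma$ with its pushoff along the framings. This is
\[
Q(u)+\sum_i\big(a_iu_i^2+2u_iv_i+b_iv_i^2\big),
\]
where $Q(u)$ is the linking number of $\sum u_ik_i$ with its pushoff along the surface framings. Completing the square and using \eqref{fraction}, we rewrite it as
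\[
\Big(Q(u)+\sum_i\frac{e_i}{2}u_i^2\Big)+\sum_ib_i\Big(v_i+\frac{u_i}{b_i}\Big)^2 .
\]
The first bracket is a quadratic form on $Z$ that does not involve $\sigma$; let $S$ be its signature. In the coordinates $u$ and $v_i+u_i/b_i$, the intersection form is the orthogonal sum of this form and $\langle b_1\rangle\oplus\dots\oplus\langle b_n\rangle$. The sign of $b_i$ is $-e_i$ if $q_\sigma(c_i)=0$, and $e_i$ otherwise. Hence
\[
\Sign(V_\sigma)=S+\sum_ie_i-2N(\sigma).\qedhere
\]
\end{proof}

Lemmas \ref{bounds} and \ref{signature} give
\begin{equation}\label{left}
\beta_{\sigma,x}(f)=\frac{\Sign(V_\sigma)-\Sign(V_{\sigma+x})}{2}=N(\sigma+x)-N(\sigma)\pmod 8 .
\end{equation}

\begin{proof}[Proof of the Corollary]
Substituting $q_{\sigma+x}=q_\sigma+x$ in \eqref{left} gives the stated sum. This sum is an integer, and is additive under concatenation of factorisations.
\end{proof}

\section{Surgery diagrams and characteristic sublinks}\label{diagrams}

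In this section, we recall the links that appear on the right side of \eqref{main}, compute that side, and finish the proof.

\subsection*{Characteristic sublinks and the Arf invariant}
A sublink $C$ of a framed link is \textit{characteristic} if $C\cdot K\equiv K\cdot K\pmod 2$ for every component $K$ of the link, where $\cdot$ is the pairing given by the linking matrix. Such a sublink is \textit{proper}, meaning that $\lk(K,C\setminus K)$ is even for each component $K$ of $C$. The Arf invariant of an oriented proper link is that of any knot obtained by joining its components with bands that respect the orientations \cite{Rob}. It vanishes for an unlink, and we set $\Arf(\emptyset)=0$.

The residue of $C\cdot C-8\Arf(C)$ modulo $16$ does not depend on the orientation of $C$. Indeed, reversing a component $K$ with $\lk(K,C\setminus K)=2d$ changes $C\cdot C$ by $-8d$ and $\Arf(C)$ by $d$. (The reversal multiplies the Jones polynomial by $t^{-6d}$ \cite{LM}, and the value of this polynomial at $t=\sqrt{-1}$ is $(-\sqrt2)^{\#C-1}(-1)^{\Arf(C)}$ \cite{Mur}.) We may therefore evaluate \eqref{main} with any orientations we like.

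\subsection*{The framed link $L_f$}
Lewis starts from the standard $0$--framed diagram $L=L_0\cup L_1\cup\dots\cup L_{2g}$ of $S^1\times\Sigma_g$. This consists of $g$ copies of the Borromean rings, summed along one component $L_0$, which he calls the dotted circle. Adding $g$ tubes to a disk spanning $L_0$ gives a standardly embedded surface $F\cong\Sigma_g\setminus\operatorname{int}D$ in the exterior of $L$. Let $\lambda$ be its Seifert pairing, and let $\mu_1,\dots,\mu_{2g}$ be the curves of its standard symplectic basis. We need only two features of this picture.
\begin{enumerate}
\item[(L1)] The linking matrix of $L$ is zero, and $L\setminus L_0$ is an unlink.
\item[(L2)] For $1\leq j\leq 2g$, the curve $\mu_j$ is a meridian of $L_j$, and $\lambda(\mu_j,\mu_j)=0$.
\end{enumerate}

\begin{constr}[{\cite[Constructions 3.1 and 4.5]{Lew}}]\label{link}
Take a thin collar $I\times F$ in the exterior of $L$.
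\begin{enumerate}
\item For $i=1,\dots,n$ in turn, place two copies $K_i,K_i'$ of $c_i$ in the next two levels of the collar, each with framing $\lambda(c_i,c_i)+e_i$. Together with $L$, these form $L_f$.
\item Let $U_\sigma$ be the union of the $L_j$ with $j\geq1$ and $q_\sigma(\mu_j)=1$. Then $C_\sigma=\theta_{L_f}(\sigma)$ is the characteristic sublink of $L_f$ with $C_\sigma\cap L=U_\sigma$.
\end{enumerate}
\end{constr}

The knots $K_i$ and $K_i'$ cobound an annulus $A_i$ in the collar. These annuli are disjoint from each other and from $L$. We orient $K_i\cup K_i'$ as the boundary of $A_i$. Then $\lk(K_i,K_i')=-\lambda(c_i,c_i)$, and $K_i\cup K_i'$ has linking number zero with every other component of $L_f$.

\begin{lemma}\label{sublink}
The sublink $C_\sigma$ exists and is unique. It consists of $U_\sigma$ and the pairs $K_i\cup K_i'$ with $q_\sigma(c_i)=0$. With the orientations above, $C_\sigma\cdot C_\sigma=2N(\sigma)$ and $\Arf(C_\sigma)=0$.
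\end{lemma}

\begin{proof}
For every class $y\in H_1(F;\Z)$ we have
\begin{equation}\label{quadratic}
q_\sigma(y)\equiv\lambda(y,y)+\lk(y,U_\sigma)\pmod 2 .
\end{equation}
Indeed, both sides are quadratic refinements of the intersection form, because $\lambda(y,z)+\lambda(z,y)\equiv y\cdot z$, and they agree on the $\mu_j$ by (L2).

Let $C$ be any sublink with $C\cap L=U_\sigma$, and let $w_i,w_i'\in\Z/2$ record whether it contains $K_i$ and $K_i'$. The sum of the characteristic conditions at $K_i$ and $K_i'$ is $w_i+w_i'=0$. Suppose that this holds for all $i$. Then each pair contributes zero to the condition at any other component. So the conditions at the components of $L$ hold by (L1), and those at $K_i$ and $K_i'$ both become
\[
w_i+\lk(c_i,U_\sigma)\equiv\lambda(c_i,c_i)+1\pmod 2 .
\]
By \eqref{quadratic}, this says that $w_i=q_\sigma(c_i)+1$, which proves the first two assertions.

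Each pair in $C_\sigma$ contributes $2(\lambda(c_i,c_i)+e_i)-2\lambda(c_i,c_i)=2e_i$ to $C_\sigma\cdot C_\sigma$, and all other contributions vanish. Thus $C_\sigma\cdot C_\sigma=2N(\sigma)$.

Finally, join the two knots of each pair in $C_\sigma$ by a band running across $A_i$. The resulting knots bound disjoint disks, namely the remainders of the annuli, and these disks miss the unlink $U_\sigma$. So we have obtained an unlink, and $\Arf(C_\sigma)=0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma \ref{sublink}, the right side of \eqref{main} is $N(\sigma+x)-N(\sigma)$. By \eqref{left}, so is the left side.
\end{proof}

\section{Other factorisations}\label{other}

The Theorem is now proved. In his applications, Lewis also evaluates \eqref{main} on diagrams drawn from separating twists and bounding pairs, where the Arf terms can be nonzero. In this section, we record that the formula holds for the diagram of any word in Dehn twists. For this supplement we follow his route, and quote the following result \cite[Lemma C.1, (C.3), Theorem C.4]{KM91}.

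Let $M$ be obtained by surgery on a framed link whose linking matrix has signature $\Lambda$. For $s\in\Spin(M)$, let $C(s)$ be the union of the components whose $0$--framed meridians have $q_s=1$. Then $s\mapsto C(s)$ is a bijection onto the set of characteristic sublinks, and
\begin{equation}\label{km}
R(M,s)=\Lambda-C(s)\cdot C(s)+8\Arf(C(s))\pmod{16}.
\end{equation}

\begin{prop}
Let $f\in\Mod_{g,1}[2]$ be written as any product of twists $t_c^{\pm1}$. Form $L_f$ by placing one copy of $c$ in the collar for each letter, with framing $\lambda(c,c)\pm1$. Then $L_f$ has a unique characteristic sublink $C_\sigma$ with $C_\sigma\cap L=U_\sigma$, and \eqref{main} holds.
\end{prop}

\begin{proof}
Surgery on $L$ gives $S^1\times\Sigma_g$, with $F$ contained in a fiber and with $\ell$ as the $0$--framed meridian of $L_0$. So surgery on $L_f$ gives $M_f$. For $j\geq1$, the $0$--framed meridian of $L_j$ is isotopic, in the exterior of $L_f$, to a copy of $\mu_j$ with the surface framing in one end of the collar. Both ends lie in fibers parallel to $\{0\}\times\Sigma_g$.

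Hence $C(s)\cap L=U_\sigma$ if and only if $q_s(\ell)=0$ and $q_s(\mu_j)=q_\sigma(\mu_j)$ for all $j$. By \eqref{theta}, this happens exactly when $s=\theta(\sigma)$. Now subtract the two instances of \eqref{km} for $\theta(\sigma)$ and $\theta(\sigma+x)$, and divide by $2$.
\end{proof}

\end{document}
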